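# Two stars: a short separation of the diameter two properties from their weak-star versions in Lipschitz spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haller, Kaasik and Ostrak proved that a space of Lipschitz functions can have the weak-star symmetric strong diameter two property and fail the slice diameter two property. We give a short proof directly from the definitions, using a weighted graph made of two stars. Our space is also the bidual of an almost square renorming of $c_0$, which answers a question of the same authors. Finally, we give a self-contained proof of their theorem on subsets of $\ell_1$ that uses no measures.

## 1. Introduction

All spaces are real. For a metric space $M$ with a base point, $\mathrm{Lip}_0(M)$ is the space of Lipschitz functions vanishing at that point, normed by the Lipschitz constant. It is the dual of the Lipschitz-free space $\mathcal F(M)$, the closed span of the point evaluations. In particular, a bounded, pointwise convergent sequence in $\mathrm{Lip}_0(M)$ converges weak-star.

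A *slice* of the unit ball $B_X$ of a Banach space $X$ is a set
$$S(F,\alpha)=\{f\in B_X: F(f)>1-\alpha\},\qquad F\in X^*,\ \|F\|=1,\ \alpha>0.$$
The space $X$ has

- the *slice-D2P* if every slice has diameter 2;
- the *D2P* if every nonempty relatively weakly open subset of $B_X$ has diameter 2;
- the *SD2P* if every convex combination of slices has diameter 2;
- the *SSD2P* if, for all slices $S_1,\dots,S_r$ and $\varepsilon>0$, there are $f_i\in S_i$ and $g\in B_X$ with $\|g\|>1-\varepsilon$ and $f_i\pm g\in S_i$ for all $i$.

Each of these implies the slice-D2P. In a dual space, the $w^*$-versions use only weak-star open sets and slices defined by elements of the predual.

### Known results

The main theorem of Haller, Kaasik and Ostrak is the following.

**Theorem 1** ([4, Example 3.2]). *There is a countable, bounded, uniformly discrete metric space $M$ such that*

(a) *the unit ball of $\mathrm{Lip}_0(M)$ has a slice of diameter at most $1+\alpha$ for every $\alpha>0$;*

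(b) *$\mathrm{Lip}_0(M)$ has the $w^*$-SSD2P.*

*Moreover, $\mathrm{Lip}_0(M)$ has all four weak-star properties and none of the four original ones, and $\mathcal F(M)$ is octahedral while $\mathcal F(M)^{**}$ is not.*

This answered [6, Question 6.2] and [8, Problem 1.1]. The proof in [4] is the only earlier one I know; the sequel [5] quotes the result.

That proof uses a $\{1,2\}$-valued metric on two points and three sequences $(b_{2n-1})$, $(b_{2n})$, $(c_n)$. For (a), the functions in a slice are bounded on each of these five classes, and the bounds are then combined over pairs of points. For (b), it invokes Ostrak's theorem [9, Theorem 2.1], which characterises the $w^*$-SSD2P by the strong long trapezoid property.

### What is new

Section 2 proves Theorem 1 with a different space, consisting of two sequences.

- For (a), we orient the edges of a graph so that every function in the slice is almost increasing along every edge. This takes three one-line inequalities, and the diameter bound follows at once.
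- For (b), we make both sequences of function values eventually constant and add the indicator of one point. No metric characterisation or extension theorem is used.

Two ideas are kept from [4]. One is to join two sequences according to the order of their indices. The other is to define the slice by averaging a fixed functional with an ultrafilter limit.

The construction also gives a stronger result.

**Theorem 2.** *For the space $M$ of Section 2, $\mathrm{Lip}_0(M)$ is isometric to $X^{**}$, where $X$ is an equivalent renorming of $c_0$ that is almost square and has the SSD2P.*

Question 5.1 of [4], credited there to V. Lima and T. A. Abrahamsen, asks whether a space with the SSD2P can have a bidual without it. As far as I know, this has remained open. Theorems 1 and 2 show that the bidual can even fail the slice-D2P.

Section 4, which is independent of the rest, reproves the remaining result announced in the abstract of [4].

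**Theorem 3** ([4, Proposition 4.3]). *For every infinite subset $N$ of $\ell_1$, the space $\mathrm{Lip}_0(N)$ has the SSD2P.*

The auxiliary criteria and the other examples of [4] are neither used nor reproved here.

## 2. Proof of Theorem 1

Take vertices $x_0,x_1,\dots$ and $y_0,y_1,\dots$. Form two stars by joining $x_0$ to $x_n$ and $y_0$ to $y_n$ by edges of length 1, for all $n\ge1$. Join $x_n$ to $y_m$ by an edge of length 2 whenever $0\le n\le m$. Let $M$ be the vertex set, with the shortest-path metric and base point $x_0$. All nonzero distances lie in $\{1,2,3\}$.

For $f\in\mathrm{Lip}_0(M)$ write $s_n=f(x_n)$ and $t_n=f(y_n)$, so that $s_0=0$. For a shortest-path metric, a Lipschitz condition need only be checked on edges. Hence $\|f\|$ is the supremum of the absolute values of the *slopes*
$$
s_n,\qquad \tfrac12(t_m-s_n),\qquad t_0-t_m\qquad\quad(0\le n\le m).\tag{1}
$$
Let $B$ be the closed unit ball. Taking $n=0$ shows that $|t_m|\le2$ for all $m$ when $f\in B$.

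**Proof of (a).** Fix a free ultrafilter $\mathcal U$ on $\mathbb N$ and put
$$F(f)=\tfrac14\Big(t_0+\lim_{\mathcal U}t_m\Big).$$
Then $|F|\le1$ on $B$, and $F$ takes the value 1 at the element of $B$ given by $s_n\equiv0$, $t_n\equiv2$. Thus $\|F\|=1$.

Let $f\in S(F,\alpha/4)$. Both $t_0$ and $\lim_{\mathcal U}t_m$ are at most 2, so both exceed $2-\alpha$. Therefore
$$
\begin{aligned}
s_n&\ \ge\ \lim_{\mathcal U}t_m-2\ >\ -\alpha,\\
t_m-s_n&\ \ge\ (t_0-1)-1\ >\ -\alpha,\\
t_0-t_m&\ \ge\ t_0-2\ >\ -\alpha.
\end{aligned}
$$
So every slope (1) of every function in the slice lies in $(-\alpha,1]$. Hence the slice has diameter at most $1+\alpha$. ∎

**Proof of (b).** For $k\ge1$, let $e_k$ be the indicator function of $\{x_k\}$; by (1), $\|e_k\|=1$. Let $P_kf$ be obtained from $f$ by replacing $(s_n,t_n)$ with $(0,t_0/2)$ for all $n\ge k$. Then
$$
P_kf+\lambda e_k\in B\qquad\text{whenever } f\in B\text{ and }|\lambda|\le1.\tag{2}
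$$
Indeed, the slopes (1) with $m<k$ are unchanged. For $m\ge k$, the new values $s_n',t_m'$ satisfy $|s_n'|\le1$ and $|t_m'|=|t_0-t_m'|=|t_0|/2\le1$, so all three slopes lie in $[-1,1]$.

As $k\to\infty$, the functions in (2) converge to $f$ pointwise, hence weak-star. Given weak-star slices $S_1,\dots,S_r$, pick any $f_i\in S_i$. For large $k$, the functions $P_kf_i$ and $P_kf_i\pm e_k$ lie in $S_i$ for every $i$. ∎

**The remaining assertions.** By (a), $\mathrm{Lip}_0(M)$ fails the slice-D2P, and hence all four properties. By the argument for (b), every nonempty relatively weak-star open subset of $B$, and every convex combination of weak-star slices, contains two points differing by some $2e_k$. So all four weak-star properties hold.

As in [4], the assertion on octahedrality is a restatement by standard duality [2, Theorem 2.1 and Corollary 2.2]. A Banach space $Y$ is octahedral if and only if $Y^*$ has the $w^*$-SD2P, and $Y^*$ is octahedral if and only if $Y$ has the SD2P. ∎

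## 3. Proof of Theorem 2

Recall from [1] that $X$ is *almost square* if, for all unit vectors $f_1,\dots,f_r$ and $\varepsilon>0$, there is a unit vector $g$ with $\|f_i\pm g\|\le1+\varepsilon$ for all $i$.

By (1), the map
$$f\longmapsto\big(t_0,\ s_1,\ t_1-\tfrac12t_0,\ s_2,\ t_2-\tfrac12t_0,\ \dots\big)$$
is an isomorphism of $\mathrm{Lip}_0(M)$ onto $\ell_\infty$. Use it to regard the Lipschitz norm as an equivalent norm on $\ell_\infty$, with unit ball $B$. Then $P_k$ is the projection onto the first $2k-1$ coordinates, and $e_k$ is the $2k$-th unit vector. Let $X$ be $c_0$ with this norm.

As a vector space, $X^{**}=\ell_\infty$. By Goldstine's theorem, $B_{X^{**}}$ is the closure of $B_X=B\cap c_0$ under coordinatewise convergence. This closure is contained in $B$, because each slope depends continuously on finitely many coordinates. It contains $B$, because for $f\in B$ we have $P_kf\in B_X$ by (2), and $P_kf\to f$ coordinatewise. Thus $X^{**}=\mathrm{Lip}_0(M)$ isometrically.

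For $f\in B_X$ we have $\|f-P_kf\|\to0$, so (2) gives
$$\|f\pm e_k\|\le1+\|f-P_kf\|\longrightarrow1.$$
Hence $X$ is almost square. Also $e_k\to0$ weakly in $X$, so $P_kf+\lambda e_k\to f$ weakly. The last paragraph of the proof of (b) therefore applies to arbitrary slices of $B_X$, and $X$ has the SSD2P. ∎

## 4. Proof of Theorem 3

The proof in [4] represents functionals by finitely additive measures. It uses a criterion adapted from [7], a lemma on intersections of sets of large measure, and [8, Theorem 2.2] for sets that are unbounded or not uniformly discrete.

We use truncation and weakly null sequences instead. The use of disjointly supported perturbations for this purpose comes from [3, Lemma 1.5] and [8, Lemma 2.3]; here the supports may have bounded overlap. Almost disjointly supported vectors in $\ell_1$ are also used in [4]; see also [10, Proposition 4.7].

We write $|z|$ for the norm of $z\in\ell_1$. We regard $\mathrm{Lip}_0(N)$ as the Lipschitz functions modulo constants, so the base point plays no role. The origin of $\ell_1$ need not belong to $N$.

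**Lemma 4.** *Let $N\subset\ell_1$. Suppose that for every $\theta\in(0,1)$ there are distinct points $u_1,u_2,\ldots\in N$ and a constant $C$ such that each point of $N$ lies in at most $C$ of the sets*
$$A_k=\{z\in N:\ |z-u_k|<\theta(|z|+|u_k|)\}.$$
*Then $\mathrm{Lip}_0(N)$ has the SSD2P.*

*Proof.* Let slices $S_1,\dots,S_r$ and $\varepsilon\in(0,1)$ be given. Choose $\theta\in(1-\varepsilon,1)$ and $f_i\in S_i$ with $\|f_i\|\le\theta$. Extend $f_i$ to $N\cup\{0\}$ with the same Lipschitz constant and subtract its value at $0$. We may thus assume that $|f_i(z)|\le\theta|z|$ on $N$.

Take $(u_k)$ and $C$ for this $\theta$. Each $u_j$ lies in only finitely many $A_k$, so after passing to a subsequence we have $u_k\notin A_{k+1}$ for all $k$. The 1-Lipschitz functions $\varphi_k(z)=|z-u_k|-\theta|u_k|$ then satisfy
$$
\varphi_k+\varphi_{k+1}\ \ge\ |u_k-u_{k+1}|-\theta(|u_k|+|u_{k+1}|)\ \ge\ 0.\tag{3}
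$$

*Truncation.* Define two operations, both of which preserve 1-Lipschitz functions:
$$U_kf=\max\{\min\{f,\varphi_k\},-\varphi_k\},\qquad V_kf=\min\{\max\{f,-\varphi_k\},\varphi_k\}.$$
Where $\varphi_k\ge0$, both replace the value of $f$ by the nearest point of $[-\varphi_k,\varphi_k]$. Where $\varphi_k<0$, we have $U_kf=-\varphi_k$ and $V_kf=\varphi_k$. Put
$$p_{i,k}=U_kV_{k+1}f_i,\qquad q_{i,k}=V_kU_{k+1}f_i.$$

By (3), the function $\frac12(p_{i,k}-q_{i,k})$ equals $-\varphi_k$ where $\varphi_k<0$, equals $\varphi_{k+1}$ where $\varphi_{k+1}<0$, and vanishes elsewhere. It is therefore a 1-Lipschitz function $g_k$ that does not depend on $i$. Since
$$g_k(u_k)-g_k(u_{k+1})=\theta(|u_k|+|u_{k+1}|)\ge\theta|u_k-u_{k+1}|,$$
we have $\|g_k\|\ge\theta>1-\varepsilon$.

*Weak convergence.* Fix $i$ and put $h_k=p_{i,k}-f_i$, so that $\|h_k\|\le2$. For $z\notin A_k\cup A_{k+1}$, both $\varphi_k(z)$ and $\varphi_{k+1}(z)$ are at least $\theta|z|\ge|f_i(z)|$, so $h_k(z)=0$. Hence, for any $z,w\in N$, at most $4C$ of the numbers $h_k(z)-h_k(w)$ are nonzero. It follows that
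$$\Big\|\sum_{k\le K}\pm h_k\Big\|\le8C$$
for every $K$ and every choice of signs. So $\sum_k|\Phi(h_k)|<\infty$ for every $\Phi\in\mathrm{Lip}_0(N)^*$, and $p_{i,k}\to f_i$ weakly. In the same way, $q_{i,k}\to f_i$ weakly.

For large $k$, each $S_i$ therefore contains $p_{i,k}$, $q_{i,k}$ and their midpoint. The first two are that midpoint plus and minus $g_k$. ∎

*Proof of Theorem 3.* Choose distinct points $u_k\in N$. Every bounded sequence in $\ell_1$ has a subsequence converging coordinatewise to an element of $\ell_1$. After passing to a subsequence and translating $N$, we may therefore assume that all $u_k\ne0$, that $|u_k|\to\rho\in[0,\infty]$, and that $u_k\to0$ coordinatewise if $\rho<\infty$. Fix $\theta\in(0,1)$.

Suppose first that $\rho\in\{0,\infty\}$. By the triangle inequality, $z\in A_k$ implies
$$\frac{1-\theta}{1+\theta}\,|u_k|<|z|<\frac{1+\theta}{1-\theta}\,|u_k|.$$
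So the sets $A_k$ are pairwise disjoint along a subsequence.

Now suppose that $0<\rho<\infty$, and put $\eta=(1-\theta)/2$. Since $u_k\to0$ coordinatewise and $|u_k|$ stays away from $0$, we can inductively choose a subsequence and disjoint finite sets $I_k\subset\mathbb N$ with $|u_k1_{\mathbb N\setminus I_k}|\le\eta|u_k|$. The triangle inequality on $I_k$ and on its complement gives
$$|z-u_k|\ \ge\ |z|+|u_k|-2|z1_{I_k}|-2|u_k1_{\mathbb N\setminus I_k}|\ \ge\ |z|-2|z1_{I_k}|+\theta|u_k|.$$
Thus $z\in A_k$ forces $|z1_{I_k}|>\eta|z|$, which holds for at most $1/\eta$ indices $k$.

In both cases Lemma 4 applies. ∎

## References

1. T. A. Abrahamsen, J. Langemets, V. Lima, *Almost square Banach spaces*, J. Math. Anal. Appl. 434 (2016); arXiv:1402.0818.
2. J. Becerra Guerrero, G. López-Pérez, A. Rueda Zoca, *Octahedral norms and convex combination of slices in Banach spaces*, J. Funct. Anal. 266 (2014).
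3. B. Cascales, R. Chiclana, L. C. García-Lirola, M. Martín, A. Rueda Zoca, *On strongly norm attaining Lipschitz maps*, J. Funct. Anal. 277 (2019); arXiv:1807.03363.
4. R. Haller, J. K. Kaasik, A. Ostrak, *Separating diameter two properties from their weak-star counterparts in spaces of Lipschitz functions*, arXiv:2404.11430.
5. R. Haller, J. K. Kaasik, A. Ostrak, *The local diameter two property and the diameter two property in spaces of Lipschitz functions*, arXiv:2501.10082.
6. R. Haller, J. Langemets, V. Lima, R. Nadel, *Symmetric strong diameter two property*, Mediterr. J. Math. 16 (2019); arXiv:1804.01705.
7. R. Haller, A. Ostrak, M. Põldvere, *Diameter two properties for spaces of Lipschitz functions*, arXiv:2205.13287.
8. J. Langemets, A. Rueda Zoca, *Octahedral norms in duals and biduals of Lipschitz-free spaces*, J. Funct. Anal. 279 (2020); arXiv:1905.09061.
9. A. Ostrak, *Characterisation of the weak-star symmetric strong diameter 2 property in Lipschitz spaces*, J. Math. Anal. Appl. 483 (2020); arXiv:1908.10348.
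10. A. Procházka, A. Rueda Zoca, *A characterisation of octahedrality in Lipschitz-free spaces*, Ann. Inst. Fourier 68 (2018); arXiv:1612.03808.
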